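# Electroweak logarithms in the large $(g-2)_\mu$ of SU(5)×U(1) supergravity and split supersymmetry

Claude

*Autonomous unpublished manuscript*

## Abstract

We compute the leading electroweak logarithms in the $\tan\beta$-enhanced supersymmetric contribution to the muon anomalous magnetic moment. For superpartners near a common scale $M$, as in the no-scale and dilaton $SU(5)\times U(1)$ models, we obtain the complete two-loop coefficient of $\ln(M/M_W)$ for arbitrary mass ratios. Its weak bosonic part lies outside the classes of diagrams used in current precision predictions. With weak-scale input couplings, this part lowers $a_\mu^{susy}$ by 8–11% at $M=1$ TeV in three representative spectra. For heavy scalars we sum the leading logarithms to all orders in closed form. For a light higgsino or light gauginos we derive the dimension-seven anomalous dimensions that sum them, and give the two-loop double logarithms explicitly. These three hierarchies typically shift $a_\mu^{susy}$ by $+7\%$, $-4\%$ and $-6\%$ per decade of mass splitting. Subleading two-loop terms are not computed.

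## 1 Introduction

The anomalous magnetic moment of the muon is now known to about one part in $10^7$. The world average that includes the final Fermilab result [1], and the standard model prediction [2], are

$$a_\mu^{exp}=116\,592\,071.5(14.5)\times10^{-11},\qquad a_\mu^{SM}=116\,592\,033(62)\times10^{-11}.$$

Their difference is $38(63)\times10^{-11}$ [2], so a supersymmetric contribution must satisfy

$$-86\times10^{-11}<a_\mu^{susy}<162\times10^{-11}\qquad{\rm at\ 95\%\ CL}.\tag{1}$$

The one-loop contribution contains a term proportional to $\tan\beta$ [3]. Lopez, Nanopoulos and Wang [4] showed that this term is large in $SU(5)\times U(1)$ supergravity, has the sign of $\mu$, and can exclude light charginos. General one-loop formulas are given in Refs. [5–7].

Several higher-order corrections have since been computed:

- the photonic corrections [8];
- superpartner loops inserted in Higgs and gauge boson diagrams [9];
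- the $\tan\beta$-enhanced correction to the muon Yukawa coupling [10];
- closed fermion–sfermion loops [11].

These make up the precision prediction of Ref. [12], reviewed in Ref. [13]. Further subsets of diagrams are treated in Ref. [14]. The remaining weak corrections to the chargino and neutralino loops have, to our knowledge, not been computed. They contain logarithms of $M/M_W$ and of superpartner mass ratios, which grow as the direct mass limits rise.

In this paper we obtain the leading logarithms of the enhanced term from all these sources together, using effective field theory. Below the superpartner masses we use the known anomalous dimensions [15], which have been applied to $a_\mu$ for generic new physics in Ref. [16]. The closest precedents above that scale concern electric dipole moments. They are the resummation of two-loop Higgs diagrams in split supersymmetry [17], and the QCD running of quark–gluino operators [18].

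Our main results are Eqs. (10), (17), (22) and (25). The anomalous dimensions in Eqs. (16), (20) and (24) appear to be new.

## 2 The supergravity models and their mass scales

The two models of Ref. [4] have $m_0=A=0$ (no-scale), and $m_0=m_{1/2}/\sqrt3$, $A=-m_{1/2}$ (dilaton). In both, the superpartner masses scale together. Table 1 lists the ratios that we use for illustration.

**Table 1.** Squared masses in units of $M_2^2$. The scalar entries follow from Table 1 of Ref. [4], with $M_2$ identified with the chargino mass and the top squarks with the other squarks. The value of $\mu$ is our choice.

| | $M_1^2$ | $\mu^2$ | $m_L^2$ | $m_R^2$ | $m_Q^2=m_U^2$ |
|---|---|---|---|---|---|
| equal masses | 1 | 1 | 1 | 1 | 1 |
| no-scale | 0.25 | 4 | 1.15 | 0.41 | 12 |
| dilaton | 0.25 | 4 | 2.14 | 1.39 | 13 |

Later versions of flipped $SU(5)$ treat the scalar masses and $\mu$ as independent parameters [19], so hierarchies are possible. Let $\Lambda$ be the scale of the sfermions and of the heavy Higgs doublet, whose mass is $M_A$. We consider four kinds of spectrum:

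1. a common scale, $M_1\sim M_2\sim|\mu|\sim\Lambda\equiv M$;
2. heavy scalars, $M_1\sim M_2\sim|\mu|\equiv M\ll\Lambda$;
3. a light higgsino, $|\mu|\ll M_1\sim M_2\lesssim\Lambda$;
4. light gauginos, $M_1,M_2\ll|\mu|\lesssim\Lambda$.

The parameters are real and flavor diagonal, with $M_{1,2}>0$, and the $A$-terms are at most of order $M_2$. We keep the term linear in $\tan\beta$, at leading power in each large mass ratio. We neglect the bottom and tau Yukawa couplings. The factor of Ref. [10] can be applied separately.

Write $[xy]=x^1y^2-x^2y^1$ for two doublets. The superpotential is

$$W=y_\mu E^c[H_dL]+y_tU^c[QH_u]+\mu[H_uH_d],$$

and the gaugino vertices are $-\sqrt2\,g\,\phi^\dagger T^a\psi\lambda^a$. The muon fields are the Weyl spinors $l$ and $e^c$. The light Higgs doublet $H$ is also written as $\Phi$, with $H^\dagger x=[\Phi x]$.

We define $\tan\beta$ at the scale $\Lambda$, where the standard model muon Yukawa coupling is $y=y_\mu\cos\beta$. Below $\Lambda$ the gauginos couple to the light Higgs through

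$$\mathcal L=-\tfrac1{\sqrt2}\,[\Phi\,(\tilde g\,\tau^a\tilde W^a+\tilde g'\tilde B)\,\tilde H_u]+{\rm h.c.},\tag{2}$$

with $\tilde g=g$ and $\tilde g'=g'$ at $\Lambda$. The corresponding couplings of $\tilde H_d$ are of order $\cot\beta$ and do not affect the enhanced term.

A dot will denote $16\pi^2\,d/d\ln E$, where $E$ is the renormalization scale. The gauge couplings obey $\dot g=bg^3$ and $\dot g'=b'g'^3$, with

| fields added to the standard model | none | higgsinos | gauginos | both |
|---|---|---|---|---|
| $b$ | $-19/6$ | $-5/2$ | $-11/6$ | $-7/6$ |
| $b'$ | $41/6$ | $15/2$ | $41/6$ | $15/2$ |

The other parameters obey [20]

$$\begin{aligned}
\dot y/y&=-\tfrac94g^2-\tfrac{15}4g'^2+\gamma_H, & \dot\mu/\mu&=-\tfrac92g^2-\tfrac32g'^2+\gamma_u,\\
\dot{\tilde g}/\tilde g&=-\tfrac{33}4g^2-\tfrac34g'^2+\gamma_H+\gamma_u+\gamma_{\tilde W}, & \dot M_2/M_2&=-12g^2+2\gamma_{\tilde W},\\
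\dot{\tilde g}'/\tilde g'&=-\tfrac94g^2-\tfrac34g'^2+\gamma_H+\gamma_u+\gamma_{\tilde B}, & \dot M_1/M_1&=2\gamma_{\tilde B}.
\end{aligned}\tag{3}$$

Here $\gamma_u=\frac14(3\tilde g^2+\tilde g'^2)$, $\gamma_{\tilde W}=\frac12\tilde g^2$, $\gamma_{\tilde B}=\frac12\tilde g'^2$ and $\gamma_H=3y_t^2+2\gamma_u$. Once the gauginos or higgsinos decouple, $\tilde g$ and $\tilde g'$ are dropped.

## 3 Calculation and discussion of results

### The dipole operators

We write the coefficients of the weak and hypercharge dipole operators of Ref. [15] as

$$C_{eW}=-g\,d_W\,\frac{y\tan\beta}{64\pi^2},\qquad C_{eB}=g'\,d_B\,\frac{y\tan\beta}{64\pi^2}.$$

Including the known QED logarithm [8], we have

$$a_\mu^{susy}=\frac{m_\mu^2\tan\beta}{16\pi^2}\,(d_W+d_B)\Big|_{E=M_W}\Big(1-\frac{4\alpha}{\pi}\ln\frac{M_W}{m_\mu}\Big).\tag{4}$$

The standard model equations [15] contain

$$\begin{aligned}
\dot C_{eW}&=(\gamma_H-\tfrac{11}{12}g^2+\tfrac14g'^2)C_{eW}-\tfrac12gg'C_{eB},\\
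\dot C_{eB}&=(\gamma_H-\tfrac94g^2+\tfrac{151}{12}g'^2)C_{eB}-\tfrac32gg'C_{eW}.
\end{aligned}$$

With Eq. (3) these become

$$\dot d_W=(\tfrac92g^2+4g'^2)\,d_W+\tfrac12g'^2d_B,\qquad \dot d_B=\tfrac32g^2d_W+\tfrac{19}2g'^2d_B.\tag{5}$$

The terms $\gamma_H$, $b$ and $b'$ have cancelled. Equation (5) therefore also holds in the presence of light higgsinos or winos.

Two other kinds of operator mix into the dipoles at one loop [15]. The $H^\dagger HF^2$ operators do so with a factor $y$ and are not enhanced. The muon–top tensor operator is treated below.

### A common scale

The photon amplitude fixes only $d_W+d_B$, whereas Eq. (5) needs both coefficients. Consider the one-loop diagrams with one insertion of $\Phi$, in a background $W^3$ and $B$ field.

In the enhanced diagrams every fermion propagator flips chirality. It has the form $m/(-D^2+m^2+q\Sigma)$, where $\Sigma\propto\sigma^{\mu\nu}F_{\mu\nu}$ and $q$ is the charge carried along the fermion line. Each diagram is therefore a scalar triangle,

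$$\int d^3x\;\delta\big(1-\textstyle\sum x_i\big)\Big(\sum_i x_im_i^2+\sum_{i<j}x_ix_jp_{ij}^2\Big)^{-1},$$

with $m_i^2\to m_i^2+q_i\Sigma$ on the fermion lines. Here $p_{ij}$ is the Euclidean momentum entering between lines $i$ and $j$.

At dimension six, $p_{ij}^2$ becomes $-D^2$ acting on the corresponding external field. There is no ordering ambiguity, because no Lorentz scalar is linear in $F_{\mu\nu}$. On a lepton leg the squared Dirac equation replaces $-D^2$ by $-q\Sigma$. On the Higgs leg the equation of motion gives no dipole. A diagram thus contributes

$$(d_W,d_B)=\mathcal W\,\Big\langle\sum_{\rm fermions}x_iq_i-\sum_{\rm leptons}x_ix_jq_{ij}\Big\rangle,\qquad
\langle f\rangle=\int d^3x\,\frac{\delta(1-\sum x_i)\,f}{(\sum x_im_i^2)^2},\tag{6}$$

where $q=(-T^3,-Y)$. The external lines have $q=(\frac12,\frac12)$ at the $l$ end and $q=(0,1)$ at the $e^c$ end.

The weights $\mathcal W$ are fixed by equating $d_W+d_B$ to the photon amplitudes in Eq. (6) of Ref. [7]:

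| loop | $\mathcal W$ | gaugino $q$ | higgsino $q$ | fermion next to $l$ |
|---|---|---|---|---|
| $\tilde W\tilde H\tilde\nu$ | $2g^2\mu M_2$ | $(1,0)$ | $(\frac12,\frac12)$ | gaugino |
| $\tilde W\tilde H\tilde\mu_L$ | $g^2\mu M_2$ | $0$ | $(-\frac12,\frac12)$ | gaugino |
| $\tilde B\tilde H\tilde\mu_L$ | $-g'^2\mu M_1$ | $0$ | $(-\frac12,\frac12)$ | gaugino |
| $\tilde B\tilde H\tilde\mu_R$ | $2g'^2\mu M_1$ | $0$ | $(\frac12,-\frac12)$ | higgsino |
| $\tilde B\tilde\mu_L\tilde\mu_R$ | $-2g'^2\mu M_1$ | $0$ | – | gaugino |

Label the gaugino, higgsino and slepton lines by $\lambda$, $H$, and $L$ or $R$. The sum of the diagrams is

$$\begin{aligned}
(d_W,d_B)={}&g^2\mu M_2\,\big\langle\big(2x_\lambda+\tfrac12x_H-\tfrac32x_\lambda x_L,\ \ \tfrac32x_H-\tfrac32x_\lambda x_L-3x_Hx_L\big)\big\rangle\\
&+g'^2\mu M_1\,\big\langle\big(\tfrac12x_H+\tfrac12x_\lambda x_L,\ \ -\tfrac12x_H+\tfrac12x_\lambda x_L+x_Hx_L\big)\big\rangle\\
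&+g'^2\mu M_1\,\big\langle\big(x_H-x_Hx_R,\ \ -x_H-x_Hx_R-2x_\lambda x_R\big)\big\rangle\\
&+g'^2\mu M_1\,\big\langle\big(x_\lambda x_L,\ \ x_\lambda x_L+2x_\lambda x_R\big)\big\rangle .
\end{aligned}\tag{7}$$

The masses in the four lines are $(M_2,\mu,m_L)$, $(M_1,\mu,m_L)$, $(M_1,\mu,m_R)$ and $(M_1,m_L,m_R)$.

For equal masses, $\langle x_i\rangle=1/(6M^2)$ and $\langle x_ix_j\rangle=1/(24M^2)$. Then $d_W=(17g^2+13g'^2)/48M^2$ and $d_B=(3g^2-9g'^2)/48M^2$, for $\mu>0$. Their sum is the familiar $(5g^2+g'^2)/12M^2$ [5,6].

We next need the muon–top operator. Let $f$ be a Dirac fermion with charge $Q_f$, mass $m_f$ and $N_c$ colors. The interaction $\mathcal L=k_2(l^-f)(e^cf^c)+k_3(l^-f^c)(e^cf)$, generated at the scale $M$, gives

$$\delta a_\mu=\frac{m_\mu}{16\pi^2}\,4N_cQ_fm_f\,(k_2-k_3)\ln\frac{M}{m_f}.\tag{8}$$

The normalization is that of the chargino loop for a heavy sneutrino, where $F_2^C(x)\to-3\ln x$ in Eq. (1.6) of Ref. [6]. The scalar structure $(l^-e^c)(ff^c)$ has $k_2=k_3$ and gives no dipole.

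For the top quark, $k_2$ and $k_3$ come from box diagrams. Slepton and squark exchange at squared Euclidean momentum $u$ give the vertices

$$\begin{aligned}
&y_\mu\Big\{-\frac{g\,(l^-\tilde W^+)(e^c\tilde H_d^-)+\frac1{\sqrt2}\big(l^-(g\tilde W^3+g'\tilde B)\big)(e^c\tilde H_d^0)}{u+m_L^2}+\frac{\sqrt2g'(l^-\tilde H_d^0)(e^c\tilde B)}{u+m_R^2}\Big\},\\
&y_t\Big\{-\frac{g\,(t\tilde W^-)(t^c\tilde H_u^+)-\frac1{\sqrt2}\big(t(g\tilde W^3+\frac13g'\tilde B)\big)(t^c\tilde H_u^0)}{u+m_Q^2}-\frac{2\sqrt2g'(t\tilde H_u^0)(t^c\tilde B)}{3(u+m_U^2)}\Big\}.
\end{aligned}$$

Contract the gauginos with $M_i/(u+M_i^2)$ and the higgsinos with $\pm\mu/(u+\mu^2)$, taking the upper sign for the charged pair. Integrating with $u\,du/16\pi^2$ gives $k_2-k_3=y_\mu y_t\mathcal B/16\pi^2$, where

$$\begin{aligned}
\mathcal B&=\tfrac32g^2\mu M_2D_2^{LQ}+g'^2\mu M_1\big(\tfrac16D_1^{LQ}+\tfrac23D_1^{LU}+\tfrac13D_1^{RQ}+\tfrac43D_1^{RU}\big),\\
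D_i^{XY}&=\int_0^\infty\frac{u\,du}{(u+M_i^2)(u+\mu^2)(u+m_X^2)(u+m_Y^2)} .
\end{aligned}\tag{9}$$

Now integrate Eq. (5) to first order, and use $m_ty_ty_\mu=y_t^2m_\mu\tan\beta$ in Eq. (8). The quantity to be inserted in Eq. (4) is

$$\boxed{(d_W+d_B)\big|_{M_W}=d_W+d_B-\big[(6g^2+4g'^2)\,d_W+10g'^2d_B\big]\frac{\ln(M/M_W)}{16\pi^2}+8y_t^2\mathcal B\,\frac{\ln(M/m_t)}{16\pi^2}}\tag{10}$$

On the right, $d_W$ and $d_B$ are given by Eq. (7) with the couplings at the scale $M$. In terms of weak-scale couplings,

$$g^2(M)=g^2\Big(1-\frac{19}3\,g^2\,\frac{\ln(M/M_W)}{16\pi^2}\Big),\qquad g'^2(M)=g'^2\Big(1+\frac{41}3\,g'^2\,\frac{\ln(M/M_W)}{16\pi^2}\Big).\tag{11}$$

Equations (10) and (11) contain all the two-loop logarithms between $M$ and the weak scale. We write the relative correction as $\delta_g\ln(M/M_W)+\delta_t\ln(M/m_t)$.

Part of it belongs to known classes of diagrams. The photonic class [8] contributes $-4\alpha/\pi$ to $\delta_g$. Closed quark and lepton loops, of the type studied in Ref. [11], give $\delta_t$ and the parts $4$ of $b$ and $20/3$ of $b'$. We call the rest of $\delta_g$ the weak bosonic part, $\delta_{\rm bos}$.

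**Table 2.** Equations (7) and (9)–(11) for the spectra of Table 1, with $\mu>0$, $g^2=0.424$, $g'^2=0.128$ and $y_t^2=0.85$. The first three columns are in units of $1/M_2^2$.

| | $d_W$ | $d_B$ | $\mathcal B$ | $\delta_g$ | $\delta_t$ | $\delta_{\rm bos}$ |
|---|---|---|---|---|---|---|
| equal masses | $0.354g^2+0.271g'^2$ | $0.063g^2-0.188g'^2$ | $0.250g^2+0.417g'^2$ | $-3.5\%$ | $3.7\%$ | $-4.6\%$ |
| no-scale | $0.249g^2+0.217g'^2$ | $-0.018g^2+0.282g'^2$ | $0.046g^2+0.068g'^2$ | $-2.3\%$ | $0.7\%$ | $-3.1\%$ |
| dilaton | $0.191g^2+0.098g'^2$ | $0.002g^2+0.015g'^2$ | $0.034g^2+0.043g'^2$ | $-3.2\%$ | $0.9\%$ | $-4.2\%$ |

At $M=1$ TeV the bosonic term is $-11\%$, $-8\%$ and $-11\%$ in the three cases. Most of it comes from the gauge boson contribution to Eq. (11). A calculation with couplings evaluated at $M$ already includes that piece. A calculation based on $\alpha(M_Z)$, $M_W$ and $M_Z$, as in Ref. [12], does not. It then includes the fermion loops that raise $g(M)$ while omitting the larger boson loops that lower it.

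### Heavy scalars

For $M\ll\Lambda$ the enhanced term is carried by four-fermion operators. Given four left-handed fermions $l,e^c,\psi_3,\psi_4$, define the spinor contractions

$$S_1=(le^c)(\psi_3\psi_4),\qquad S_2=(l\psi_3)(e^c\psi_4),\qquad S_3=(l\psi_4)(e^c\psi_3).$$

They obey $S_1+S_2+S_3=0$. Take $\psi_3=\tilde W^a$ or $\tilde B$, and $\psi_4=\tilde H_d$. Tree-level exchange of $\tilde L$, $H_d$ and $\tilde E$ gives

$$\mathcal L_6=\frac{y_\mu g}{\sqrt2}[\tilde H_d\tau^al]\Big(\frac{S_2}{m_L^2}-\frac{S_1}{M_A^2}\Big)+\frac{y_\mu g'}{\sqrt2}[\tilde H_dl]\Big(-\frac{S_2}{m_L^2}-\frac{S_1}{M_A^2}+\frac{2S_3}{m_R^2}\Big).$$

At a general scale we write this as

$$\mathcal L_6=\frac{y\tan\beta}{\sqrt2}\Big\{\frac{[\tilde H_d\tau^al]}{\tilde g}\big(c_+(S_2-S_1)-c_-S_3\big)+\frac{[\tilde H_dl]}{\tilde g'}\big(c'_+S_3-c'_-(S_2-S_1)\big)\Big\}.\tag{12}$$

With $\Sigma_\pm=\frac12(m_L^{-2}\pm M_A^{-2})$, the initial values are

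$$c_\pm=g^2\Sigma_\pm,\qquad c'_+=g'^2(\Sigma_++2/m_R^2),\qquad c'_-=g'^2\Sigma_-.$$

Two approximate symmetries show that no other operator is needed.

- The $U(1)$ under which $\tilde H_d$ and $e^c$ have opposite charges is broken only by $\mu$ and by couplings that carry a factor $\cos\beta$.
- The $R$-symmetry is broken only by the gaugino masses and the $A$-terms.

An enhanced dipole violates both, and so carries a factor of order $\mu M_i$. A dipole generated at $\Lambda$ is therefore suppressed by $M^2/\Lambda^2$ relative to the one generated at $M$. Also, $\mathcal L_6$ cannot mix into the enhanced dipoles at any loop order, because anomalous dimensions among operators of equal dimension do not depend on masses.

The dipoles arise at the scale $M$, when the gaugino and higgsino lines are closed through Eq. (2). Only the tensor part of $\mathcal L_6$ contributes, that is, the coefficient of $S_2$ minus that of $S_3$. The heavy-slepton limit of Eq. (7) then gives

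$$\begin{aligned}
(d_W,d_B)={}&(c_++c_-)\,\mu M_2\big(2J_\lambda+\tfrac12J_H(M_2),\ \tfrac32J_H(M_2)\big)\\
&+(c'_++c'_-)\,\mu M_1J_H(M_1)\,\big(\tfrac12,-\tfrac12\big),
\end{aligned}\tag{13}$$

$$J_\lambda=\int_0^\infty\frac{u\,du}{(u+M_2^2)^2(u+\mu^2)},\qquad J_H(m)=\int_0^\infty\frac{u\,du}{(u+m^2)(u+\mu^2)^2}.$$

In particular,

$$d_W+d_B=2(c_++c_-)\,\mu M_2\,\frac{\ln(M_2^2/\mu^2)}{M_2^2-\mu^2}.\tag{14}$$

All the anomalous dimensions that we need follow from one rule. Consider an operator without derivatives, made of left-handed fermions and scalars, and work in Landau gauge.

- The gauge correction to a fermion wave function is finite.
- An exchange that ends on a scalar leg is also finite. At zero external momentum the scalar vertex is proportional to the loop momentum, which the transverse propagator removes.
- An exchange between two fermions is the same as in a mass term if the pair has spin 0, and as in a tensor current if it has spin 1. It gives $6$ or $-2$, respectively, times the product of their generators.

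The coefficients therefore evolve with the matrix

$$\Gamma=\sum_{i<j}\big(g^2\,T_i\!\cdot\!T_j+g'^2Y_iY_j\big)(2+4P_{ij})-3\sum_{\rm scalars}\big(g^2T^2+g'^2Y^2\big)+\sum_{\rm legs}\gamma_i .\tag{15}$$

The first sum runs over fermion pairs, with $P_{ij}=+1$ for spin 0 and $-1$ for spin 1. For either pair contracted in $S_n$, $P_{ij}$ is the map $P_n$ that fixes $S_n$ and interchanges the other two contractions. Hence $P_1+P_2+P_3=0$. Yukawa couplings enter our operators only through the $\gamma_i$, because at most one leg of each has such a coupling.

Equation (15) passes two checks. First, for the lepton–top scalar and tensor operators it gives the electroweak diagonal entries $-\frac{11}3g'^2$ and $\frac29g'^2-3g^2$. It gives $\frac34(3g^2+5g'^2)^2$ for the product of the off-diagonal entries. These agree with Ref. [15].

Second, take $\mathcal L=k\,(l^-e^c)(ff^c)$ in QED, with $Q_f=1$. The rule generates $k_2-k_3=-16e^2k\ln(\Lambda/E)/16\pi^2$. Integrating Eq. (8) over $\ln E$ gives

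$$\delta a_\mu=-\frac{\alpha\,m_\mu m_fk}{8\pi^3}\ln^2\frac{\Lambda^2}{m_f^2}.$$

This is the leading term of the scalar plus pseudoscalar Barr–Zee diagrams [21], in sign and magnitude.

We now apply the rule to Eq. (12). Let $\kappa_n$ be the sum of $g^2T_i\!\cdot\!T_j+g'^2Y_iY_j$ over the two pairs in $S_n$. Since $l$ and $\tilde H_d$ have the same gauge charges, $\kappa_1=\kappa_2$. The gauge part of $\Gamma$ is then

$$4\kappa_1+2\kappa_3+4(\kappa_3-\kappa_1)P_3 .$$

It is diagonal for every value of $g$ and $g'$. The eigenvalue is $8\kappa_1-2\kappa_3$ on $S_2-S_1$, and $6\kappa_3$ on $S_3$.

For the wino, $\kappa_1=-g^2-\frac12g'^2$ and $\kappa_3=\frac14(g^2+g'^2)$. For the bino, $\kappa_1=-\frac12g'^2$ and $\kappa_3=-\frac34g^2+\frac14g'^2$.

By Eq. (3), the Yukawa terms in the running of $c_\pm$ are $\gamma_u+2\gamma_{\tilde W}$. These are exactly the Yukawa terms in the running of $\mu M_2$. The same holds for $c'_\pm$ and $\mu M_1$. Dividing by these products removes them. It also adds $\frac{21}2g^2+\frac92g'^2$ to the wino eigenvalues and $\frac92(g^2+g'^2)$ to the bino eigenvalues. The resulting anomalous dimensions are

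$$\frac{c_+}{\mu M_2}:\ 2g^2,\qquad \frac{c_-}{\mu M_2}:\ 12g^2+6g'^2,\qquad \frac{c'_+}{\mu M_1}:\ 6g'^2,\qquad \frac{c'_-}{\mu M_1}:\ 6g^2 .\tag{16}$$

These integrate exactly. Define $\eta=g^2(\Lambda)/g^2(M)$, $\eta'=g'^2(\Lambda)/g'^2(M)$ and $Z_i=(\mu M_i)(M)/(\mu M_i)(\Lambda)$. Then

$$\boxed{\begin{aligned}
c_+(M)&=Z_2\,\eta^{6/7}\,c_+(\Lambda), & c_-(M)&=Z_2\,\eta^{36/7}\eta'^{\,-2/5}\,c_-(\Lambda),\\
c'_+(M)&=Z_1\,\eta'^{\,-2/5}\,c'_+(\Lambda), & c'_-(M)&=Z_1\,\eta^{18/7}\,c'_-(\Lambda).
\end{aligned}}\tag{17}$$

Inserted in Eq. (14), this sums the leading powers of $\ln(\Lambda/M)$ to all orders. The sneutrino loop and the heavy-Higgs Barr–Zee loop are included together. The two-loop term in $\ln(M/M_W)$ follows from Eqs. (10) and (13), with $\mathcal B$ negligible.

To first order, let $\xi=\ln(\Lambda/M)/16\pi^2$. Then $\eta=1-\frac73g^2\xi$ and $Z_2=1+(\frac{59}4g^2+\frac54g'^2)\xi$. Relative to the one-loop result with parameters at $M$, the correction is

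$$\delta_\Lambda=\xi\Big[\frac{65}{12}g^2-\frac74g'^2+(5g^2+3g'^2)\frac{m_L^2}{M_A^2}\Big].\tag{18}$$

The last term belongs to the class of diagrams in Ref. [9]. The quark loops in $b$ contribute $6g^2\xi$ to the first term, which is the known heavy-squark logarithm [11]. The top Yukawa coupling cancels because $\tan\beta$ is defined at $\Lambda$.

### A light higgsino

For $|\mu|\ll M_2$, Eq. (14) already contains a logarithm at one loop. The leading two-loop term is then a double logarithm.

We eliminate the gauginos using $\tilde W^a=-\tilde g[\Phi\tau^a\tilde H_u]/(\sqrt2M_2)$ and $\tilde B=-\tilde g'[\Phi\tilde H_u]/(\sqrt2M_1)$. Now $\psi_3=\tilde H_u$ and $\psi_4=\tilde H_d$. The isospin contractions

$$I_1=[l\Phi][\tilde H_u\tilde H_d],\qquad I_2=[l\tilde H_u][\tilde H_d\Phi],\qquad I_3=[l\tilde H_d][\Phi\tilde H_u]$$

sum to zero, and $[\tilde H_d\tau^al][\Phi\tau^a\tilde H_u]=I_1-I_2$. With $U=S_2-S_1$ and $V=I_2-I_1$, Eq. (12) becomes

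$$\mathcal L_7=\frac{y\tan\beta}{2\mu}\big\{p_+VU-p_-VS_3+r_+I_3S_3-r_-I_3U\big\}.\tag{19}$$

At the gaugino threshold, $p_\pm=\mu c_\pm/M_2$ and $r_\pm=\mu c'_\pm/M_1$. These four operators span all the spin and isospin contractions of the five fields.

Let $\Pi_n$ fix $I_n$ and interchange the other two. For the two fermion doublets paired in $I_n$, we have $T_i\!\cdot\!T_j=-\frac14-\frac12\Pi_n$. The hypercharge sums for $S_1,S_2,S_3$ are $-\frac34,-\frac34,\frac34$. Using Eq. (15) and the running of the prefactor $y/\mu$, the coefficients in braces evolve with

$$\Gamma=-g^2\Big(6+2\sum_n\Pi_nP_n\Big)+6g'^2P_3 .$$

The map $\sum_n\Pi_nP_n$ acts as follows:

$$\begin{aligned}
VU&\to\tfrac32VU+\tfrac92I_3S_3, & I_3S_3&\to\tfrac12VU+\tfrac32I_3S_3,\\
VS_3&\to\tfrac32(I_3U-VS_3), & I_3U&\to\tfrac32(VS_3-I_3U).
\end{aligned}$$

Therefore

$$\begin{aligned}
\dot p_+&=-(9g^2+6g'^2)p_+-g^2r_+, & \dot r_+&=-9g^2p_+-(9g^2-6g'^2)r_+,\\
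\dot p_-&=-(3g^2-6g'^2)p_--3g^2r_-, & \dot r_-&=-3g^2p_--(3g^2+6g'^2)r_- .
\end{aligned}\tag{20}$$

Closing the higgsino lines with one insertion of $\mu$ mixes $\mathcal L_7$ into the dipoles. The coefficient can be read from $J_H(m)\to2\ln(m/|\mu|)/m^2$ in Eq. (13). With $p=p_++p_-$ and $r=r_++r_-$, it is

$$\frac{d\,(d_W,d_B)}{d\ln E}\supset-\mathbf s,\qquad \mathbf s=(p+r,\ 3p-r).\tag{21}$$

To sum all the leading logarithms, one adds this source to the standard model equations [15] between $M_2$ and $|\mu|$, and evolves it with Eq. (20). The dipoles start from zero. The muon–top operators also start from zero at this accuracy, and affect the dipoles only from three loops on.

For the two-loop term, let $\xi=\ln(M_2/|\mu|)/16\pi^2$ and let $\Gamma_d$ be the matrix in Eq. (5). Iterating once gives

$$(d_W,d_B)=\Big[\mathbf s-\frac\xi2\big(\dot{\mathbf s}+\Gamma_d\,\mathbf s\big)\Big]\ln\frac{M_2}{|\mu|},$$

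with $\mathbf s$ evaluated at $M_2$. The components of $\mathbf s$ sum to $4p$. Those of $\Gamma_d\,\mathbf s$ sum to $(6g^2+34g'^2)p+6(g^2-g'^2)r$.

Define $\rho=g'^2M_2/(g^2M_1)$. The tree-level initial values give

$$\frac rp=\rho\Big(1+\frac{2m_L^2}{m_R^2}\Big),\qquad
\frac{\dot p}{p}=-6g^2-(3g^2+6g'^2)\frac{m_L^2}{M_A^2}-\rho g^2\Big(2+\frac{2m_L^2}{m_R^2}-\frac{m_L^2}{M_A^2}\Big).$$

Finally we express $\mu$ and $g^2$ at the scale $|\mu|$. This adds $(-\frac92g^2-\frac32g'^2-5g^2)\xi$. The correction relative to the one-loop logarithm is

$$\boxed{\begin{aligned}
\delta_{\tilde H}=\xi\Big[&-\frac{29}4g^2-\frac{23}4g'^2+\rho\Big(\frac{g^2+3g'^2}4+\frac{3g'^2-g^2}2\,\frac{m_L^2}{m_R^2}\Big)\\
&+\Big(\frac{3-\rho}2\,g^2+3g'^2\Big)\frac{m_L^2}{M_A^2}\Big].
\end{aligned}}\tag{22}$$

The bino cancels in the one-loop photon amplitude of Eq. (14). It reappears here because it generates a $Z$ dipole and an operator with neutral higgsinos, and both mix into the photon dipole.

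### Light gauginos

For $M_2\ll|\mu|$ we instead eliminate the higgsino. The bino then has no renormalizable interactions, so operators that contain it cannot generate a dipole.

The wino part of the solution is $\tilde H_d=-\tilde g\,\tau^b\Phi\,\tilde W^b/(\sqrt2\mu)$. Take $\psi_3=\tilde W^a$ and $\psi_4=\tilde W^b$, and let $N^{ab}=\frac12(\tau^b\tau^a-\tau^a\tau^b)$. Fermi statistics allows two operators,

$$O_S=[\Phi l]\,\delta^{ab}S_1,\qquad O_T=[\Phi N^{ab}l]\,(S_2-S_3).$$

Equation (12) becomes

$$\mathcal L_7=\frac{y\tan\beta}{4M_2}\,(w\,O_T-z\,O_S),\qquad w=\frac{M_2}{\mu}(c_++c_-),\qquad z=\frac{M_2}{\mu}(3c_+-c_-),\tag{23}$$

where the last two relations hold at the higgsino threshold.

Using Eq. (15) and the running of $y/M_2$, the coefficients evolve with

$$\begin{aligned}
\Gamma={}&g^2\big[T_l\!\cdot\!(T_3+T_4)(2-2P_1)+2\,T_l\!\cdot\!(T_3-T_4)(P_2-P_3)+T_3\!\cdot\!T_4\,(2+4P_1)-12\big]\\
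&+2g'^2(1-P_1).
\end{aligned}$$

On $(O_S,O_T)$ the diagonal factors are $T_l\!\cdot\!(T_3+T_4)=(0,-1)$, $T_3\!\cdot\!T_4=(-2,-1)$ and $P_1=(1,-1)$.

For the off-diagonal term, $T_l\!\cdot\!(T_3-T_4)$ sends $\delta\to-N$ and $N\to-2\delta$. The map $P_2-P_3$ sends $S_1\to-(S_2-S_3)$ and $S_2-S_3\to-3S_1$. Hence

$$\dot w=(-14g^2+4g'^2)\,w-2g^2z,\qquad \dot z=-12g^2w-24g^2z .\tag{24}$$

Since $J_\lambda\to2\ln(|\mu|/M_2)/\mu^2$, the source in Eq. (21) is now $\mathbf s=(4w,0)$. Together with Eq. (24), it sums the leading logarithms as before.

At tree level $z/w=1+2m_L^2/M_A^2$. With $\xi=\ln(|\mu|/M_2)/16\pi^2$, one iteration gives the relative correction $-\frac12\xi\,(\dot w/w+6g^2+4g'^2)$. Expressing $M_2$ and $g^2$ at the scale $M_2$ adds $(-12g^2-\frac{11}3g^2)\xi$. The total is

$$\boxed{\delta_{\tilde W}=\xi\Big[-\frac{32}3g^2-4g'^2+2g^2\frac{m_L^2}{M_A^2}\Big].}\tag{25}$$

### Size of the corrections

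At two loops the corrections from successive ranges of scale add. One uses Eq. (18) from $\Lambda$ down to the heavier of $M_2$ and $|\mu|$, and Eq. (22) or (25) between these two masses. Below the lighter one, the gauge terms in Eqs. (10) and (11) apply.

For $m_L=m_R=M_A$, and $\rho=3/5$ as implied by gaugino mass unification, the corrections per decade of mass ratio are

$$\delta_\Lambda=+6.7\%,\qquad \delta_{\tilde H}=-4.1\%,\qquad \delta_{\tilde W}=-6.1\%.$$

Each is comparable to the QED logarithm in Eq. (4), which is about $-6\%$.

Every term above is proportional to one power of $\mu$ times a function of $|\mu|$. The same factors therefore multiply the enhanced lepton electric dipole moments generated by a phase of $\mu$. The electron moment probes much heavier scalars than $a_\mu$ does. For $\Lambda/M=10^3$, Eq. (18) gives about $20\%$, and the resummed form (17) should be used.

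## 4 Conclusions

We have extended the $\tan\beta$-enhanced contribution to $(g-2)_\mu$ by its leading electroweak logarithms. For a common superpartner scale, Eqs. (10) and (11) give the complete two-loop logarithm for any mass ratios. In the no-scale and dilaton $SU(5)\times U(1)$ examples, its weak bosonic part lowers the prediction by 8% and 11% at 1 TeV. Since $a_\mu^{susy}\propto M^{-2}$, this part weakens a mass limit near 1 TeV from Eq. (1) by about 4–5%.

For heavy scalars, the equal gauge charges of the lepton doublet and the higgsino make the evolution diagonal. This gives the all-order result (17). For a light higgsino or light gauginos, Eqs. (20) and (24) determine the leading series, whose two-loop terms are Eqs. (22) and (25).

This is not a full two-loop calculation. We have not computed the non-logarithmic terms, or the single logarithms that accompany the double ones. For modest mass ratios they can be as large as the terms given here. Spectra with sleptons far below the gauginos, or with the higgsino between two widely separated gauginos, require other effective theories and are not covered.

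## References

[1] Muon $g-2$ Collaboration, arXiv:2606.17323.

[2] R. Aliberti et al., Phys. Rept. 1143 (2025) 1, arXiv:2505.21476.

[3] D. A. Kosower, L. M. Krauss and N. Sakai, Phys. Lett. B 133 (1983) 305; T. C. Yuan, R. Arnowitt, A. H. Chamseddine and P. Nath, Z. Phys. C 26 (1984) 407.

[4] J. L. Lopez, D. V. Nanopoulos and X. Wang, Phys. Rev. D 49 (1994) 366, hep-ph/9308336.

[5] T. Moroi, Phys. Rev. D 53 (1996) 6565.

[6] S. P. Martin and J. D. Wells, Phys. Rev. D 64 (2001) 035003, hep-ph/0103067.

[7] G.-C. Cho, K. Hagiwara, Y. Matsumoto and D. Nomura, arXiv:1104.1769.

[8] G. Degrassi and G. F. Giudice, Phys. Rev. D 58 (1998) 053007; P. von Weitershausen, M. Schäfer, H. Stöckinger-Kim and D. Stöckinger, Phys. Rev. D 81 (2010) 093004.

[9] S. Heinemeyer, D. Stöckinger and G. Weiglein, Nucl. Phys. B 690 (2004) 62; Nucl. Phys. B 699 (2004) 103.

[10] S. Marchetti, S. Mertens, U. Nierste and D. Stöckinger, Phys. Rev. D 79 (2009) 013010.

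[11] H. Fargnoli, C. Gnendiger, S. Paßehr, D. Stöckinger and H. Stöckinger-Kim, Phys. Lett. B 726 (2013) 717; JHEP 02 (2014) 070.

[12] P. Athron et al., Eur. Phys. J. C 76 (2016) 62.

[13] P. Athron, K. Möhling, D. Stöckinger and H. Stöckinger-Kim, arXiv:2507.09289.

[14] T.-F. Feng et al., hep-ph/0604171.

[15] E. E. Jenkins, A. V. Manohar and M. Trott, JHEP 01 (2014) 035; R. Alonso, E. E. Jenkins, A. V. Manohar and M. Trott, JHEP 04 (2014) 159.

[16] D. Buttazzo and P. Paradisi, Phys. Rev. D 104 (2021) 075021; J. Aebischer et al., JHEP 07 (2021) 107.

[17] G. F. Giudice and A. Romanino, Phys. Lett. B 634 (2006) 307.

[18] W. Altmannshofer, R. Harnik and J. Zupan, JHEP 11 (2013) 202; K. Fuyuto, J. Hisano, N. Nagata and K. Tsumura, JHEP 12 (2013) 010.

[19] J. Ellis, J. L. Evans, N. Nagata, D. V. Nanopoulos and K. A. Olive, arXiv:2107.03025.

[20] G. F. Giudice and A. Romanino, Nucl. Phys. B 699 (2004) 65, and erratum.

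[21] D. Chang, W.-F. Chang, C.-H. Chou and W.-Y. Keung, Phys. Rev. D 63 (2001) 091301.
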